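# Sharp low temperature asymptotics for the Brownian directed polymer among Poissonian disasters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian path is penalized by a factor $e^{-\beta}$ for each space-time Poissonian disaster that it meets. Fukushima and Junk proved that the free energy $p(\beta)$ of this polymer exists at $\beta=\infty$ and is continuous there. We determine the speed of convergence: in every dimension and for every intensity of the disasters,
$$p(\beta)=p(\infty)+\kappa e^{-\beta}+o(e^{-\beta}),\qquad 0<\kappa<\infty .$$
Moreover, the free energy is a bi-Lipschitz function of $e^{-\beta}\in[0,1]$.

## 1. Introduction and main results

This article asks how much a directed polymer gains when hard obstacles are made slightly penetrable. Our starting point is the work of Fukushima and Junk [9] on Brownian motion among Poissonian disasters. They showed that the free energy converges to its zero-temperature value as $\beta\to\infty$, without giving a rate. Crossing one obstacle costs a factor $e^{-\beta}$, so a correction of that order is the natural guess. However, a single crossing may save the polymer an arbitrarily expensive detour. In one dimension, this effect makes the guess false for the mean free energy in every finite volume.

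We prove that the guess is correct in infinite volume, and that the correction divided by $e^{-\beta}$ converges. The argument rests on a differential inequality in $\beta$. It also gives an independent proof of the existence and continuity of the zero-temperature free energy.

### 1.1. The model

Let $(B,P)$ be a standard Brownian motion in $\mathbb R^d$, $d\ge1$, with $B(0)=0$. Let $(\omega,\mathbb P)$ be an independent Poisson point process on $\mathbb R\times\mathbb R^d$ with intensity $\nu>0$. Its points are called disasters. Write $r$ for the radius of the ball of unit volume. The number of *hits* during a time interval $I$ is
$$H_I:=\#\{(s,z)\in\omega: s\in I,\ |z-B(s)|\le r\}.$$
The partition functions at positive and zero temperature are
$$Z_t^\beta:=E\big[e^{-\beta H_{(0,t]}}\big]\quad(0\le\beta<\infty),\qquad Z_t^\infty:=P(H_{(0,t]}=0).$$
For $0\le S\le t$, we define $Z^\beta_{S,t}$ in the same way with $H_{(S,t]}$ in place of $H_{(0,t]}$. The model of [9] is the case $\nu=1$.

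### 1.2. Free energy

The positive temperature theory goes back to Comets and Yoshida.

**Theorem A** ([6, Theorem 2.2.1]; see [4, Chapter 2] for general $\nu$). *For $\beta\in[0,\infty)$, $t^{-1}\log Z_t^\beta$ converges almost surely and in $L^1$ to a constant $p(\beta)$. The function $p$ is convex, and $-\nu\beta\le p(\beta)\le-\nu(1-e^{-\beta})$.*

The result that we sharpen is the following.

**Theorem B** ([9, Theorem 1.3(ii), (iii)]). *Let $\nu=1$. Then $t^{-1}\log Z_t^\infty$ converges almost surely to a finite constant $p(\infty)$, and $p(\beta)\to p(\infty)$ as $\beta\to\infty$.*

It is shown in [9] that $\log Z_t^\infty$ is not integrable, and that deleting the disasters in an initial time interval cures this. Even after the deletion, the finite volume mean converges much more slowly than $e^{-\beta}$.

**Proposition 1.1.** *Let $d=1$ and $0<S<t$. There is $C=C(\nu,S,t)$ such that, for all large $\beta$,*
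$$\mathbb E\big[\log (Z^\beta_{S,t}/Z^\infty_{S,t})\big]\ge \exp(-C\sqrt\beta\log\beta).$$

*Proof.* Here $r=1/2$. For a large integer $n$, consider the event that each box
$$(S,S+n^{-2}]\times\big[\tfrac{3j}4-\tfrac1{50},\tfrac{3j}4+\tfrac1{50}\big],\qquad j\in\mathbb Z,\ |j|\le2n,$$
contains exactly one disaster, and $(S,t]\times[-1,1]$ contains no others. Its probability is at least $e^{-Cn\log n}$.

On this event, a path without hits either has $|B(S)|>n$ or moves by more than $1/10$ during $[S,S+n^{-2}]$. Hence $Z^\infty_{S,t}\le e^{-cn^2}$. A path that stays in $[-\frac1{10},\frac1{10}]$ has exactly one hit, so $Z^\beta_{S,t}\ge ce^{-\beta}$. Take $n=\lceil C'\sqrt\beta\rceil$ with $C'$ large. The logarithm of the ratio is then at least $1$ on the event, and it is always nonnegative. □

### 1.3. Main results

**Theorem 1.2.** *Let $d\ge1$ and $\nu>0$. There are constants $p(\infty)\in(-\infty,-\nu]$ and $\kappa\in[\,|p(\infty)|,\infty)$ with the following properties.*

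(i) *Almost surely, $\lim_{t\to\infty}t^{-1}\log Z_t^\infty=p(\infty)$.*

(ii) *There is $C<\infty$ such that, for all $0\le\beta<\beta'\le\infty$,*
$$\nu\,(e^{-\beta}-e^{-\beta'})\le p(\beta)-p(\beta')\le C\,(e^{-\beta}-e^{-\beta'}).$$

(iii) *As $\beta\to\infty$,*
$$p(\beta)=p(\infty)+\kappa e^{-\beta}+o(e^{-\beta}).\tag{1.1}$$
*For every $\delta>0$, the remainder in (1.1) is at least $-e^{-(2-\delta)\beta}$ for all large $\beta$.*

(iv) *$\kappa=\nu$ if and only if $p(\infty)=-\nu$.*

The constant $\kappa$ describes how often the polymer is hit. Indeed, Theorem A and (1.1) give, for each $\lambda\in\mathbb R$,
$$\lim_{\beta\to\infty}\lim_{t\to\infty}\frac{e^\beta}{t}\log\frac{E[e^{\lambda H_{(0,t]}}e^{-\beta H_{(0,t]}}]}{Z_t^\beta}=\kappa(e^\lambda-1).$$
In this sense the number of hits under the polymer measure behaves like a Poisson variable with mean $\kappa e^{-\beta}t$.

**Remark 1.3.** A general intensity is needed to make the problem nontrivial for $d\ge3$. Let $U(x)$ be the ball of radius $r$ around $x$, and let $B'$ be an independent copy of $B$. The second moment of the martingale $e^{\nu t}Z_t^\infty$ is the mean of $\exp(\nu\int_0^t|U(B(s))\cap U(B'(s))|\,ds)$. From any starting points, this integral has mean at most $r^2/(2(d-2))$. By Khas'minskii's lemma, the martingale is therefore bounded in $L^2$ when $\nu r^2<2(d-2)$, and then $p(\infty)=-\nu$. Since $r^2\le d/4$, this includes $\nu=1$ for all $d\ge3$. For large $\nu$, the quenched and annealed free energies differ; see [7].

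**Remark 1.4.** When $p(\infty)<-\nu$, the proof gives neither a closed formula for $\kappa$ nor an upper bound on the remainder beyond $o(e^{-\beta})$.

### 1.4. Related works

The model was introduced in [6], its phase diagram was studied in [7], and [4] is a survey. Continuity at zero temperature is also known for a lattice polymer with unbounded jumps [5] and for the polymer associated with oriented percolation [10]. The proofs in [9, 10] establish finite volume approximations that are uniform in $\beta$. We are not aware of an earlier result giving the order of $p(\beta)-p(\infty)$ for the present model when the quenched and annealed free energies differ.

We borrow three ideas from [9]: deleting the early disasters, dodging disasters without moving during the shortest time gaps, and improving a probability estimate by means of many disjoint regions. Bounding a derivative by constructing local bypasses is the method behind the Lipschitz continuity of time constants in percolation, proved by Cerf and Dembin [2], Can, Nakajima and Nguyen [1], and Dubin and Gorski [3]. In our problem the cost of a bypass enters through its exponential, so we need failure probabilities that decay faster than exponentially. The lower bounds on $\kappa$ and in (ii) use a comparison argument of Junk [11].

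## 2. High-level structure of proof

For $0<\beta<\infty$ and $0\le S\le t$, write
$$N:=H_{(S,t]},\qquad d\mu:=\frac{e^{-\beta N}}{Z^\beta_{S,t}}\,dP .$$
Expectation under $\mu$ is denoted by $\mu[\,\cdot\,]$.

*The differential inequality.* The first two derivatives of $\log Z^\beta_{S,t}$ in $\beta$ are $-\mu[N]$ and $\operatorname{Var}_\mu(N)$. The next proposition therefore says that $e^\beta\mathbb E\mu[N]$ is nonincreasing up to an integrable error. This gives both the finiteness and the existence of $\kappa$.

**Proposition 2.1.** *For every $\delta\in(0,1)$, there is $\beta_0$ such that, whenever $\beta_0\le\beta\le S\le t$,*
$$\mathbb E\operatorname{Var}_\mu(N)\ge\mathbb E\mu[N]-te^{-(2-\delta)\beta}.$$

*The lower bound.* The positivity of $\kappa$ comes from Jensen's inequality.

**Proposition 2.2.** *The function $\beta\mapsto p(\beta)/(1-e^{-\beta})$ is nonincreasing on $(0,\infty)$.*

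*Restoring the early disasters.* For Theorem 1.2(i), we also need to return to $S=0$.

**Proposition 2.3.** *There are $c,C>0$ such that almost surely, for all large integers $n$,*
$$Z^\infty_{n^2}\ge e^{-Cn}\big(Z^\infty_{n,n^2}-e^{-cn^3}\big).$$

*Key technical step.* Given an integer $T\geq1$, we divide time into windows. For $k\ge0$, put
$$u_k:=(2k+1)T,\qquad I_k:=(u_k-T,u_k+T],\qquad N_k:=H_{I_k\cap(S,t]}.$$
For $k\ge1$, let $\mathcal E_k$ be the $\sigma$-field generated by the path outside $(u_k-2T,u_k+2T)$.

**Proposition 2.4.** *For every $\delta\in(0,1)$, there are $\varepsilon\in(0,\frac14]$ and $\beta_0$ with the following property. If $\beta_0\le\beta\le S\le t$ and $T=\lfloor\varepsilon\beta\rfloor$, then there are events $G_k$, depending on $(\omega,B)$, such that*
$$\mu\big[N_k^2\mathbf 1_{G_k}\,\big|\,\mathcal E_k\big]\le e^{-(1-\delta)\beta}\quad\text{a.s. for all }k\ge1,\tag{2.1}$$
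$$\sum_{k\ge1}\mathbb E\mu\big[N_k^2\mathbf 1_{G_k^c}\big]\le te^{-4\beta}.\tag{2.2}$$

On $G_k$, the path admits a detour that avoids all disasters during $I_k$ and costs only $e^{-CT}$. To find it, we place order $T$ disjoint slabs so that the path crosses each of them both before and after $I_k$. A slab fails to provide a detour with probability at most $1/T$ (Section 3). All of them fail with probability at most $T^{-cT}$ (Section 4), which beats every power of $e^{-\beta}$, however small $\varepsilon$ is. Section 5 shows that the polymer rarely encounters such a failure.

*Notation and standard tools.* From now on, $c$ and $C$ are positive constants that need not be the same at each occurrence. In Sections 3 and 4, they depend only on $d$ and $\nu$, and $T$ is an integer larger than a constant depending on $d$ and $\nu$. The first coordinate vector is $e_1$. The *chord* of a function on an interval is the affine function with the same endpoint values.

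For continuous $\phi$, the map $(s,z)\mapsto(s,z-\phi(s))$ preserves the law of $\omega$. We also use three facts from [12, Theorems 4.4, 20.4 and 18.7]:

- the multivariate Mecke formula;
- the Harris inequality, by which a bounded increasing and a bounded decreasing function of a Poisson process have nonpositive covariance;
- the Poincaré inequality $\operatorname{Var}F\le\nu\iint\mathbb E[(F(\omega\cup\{(s,z)\})-F(\omega))^2]\,ds\,dz$ for $F\in L^2(\mathbb P)$.

## 3. Survival probability along a line

We first describe configurations in which any two distant points, neither of them close to a disaster, can be joined cheaply. Set
$$J:=8d+5,\qquad\rho:=r+2+\sqrt d,\qquad W:=4J\rho,\qquad R:=W+r+4,$$
and let $\Lambda_T:=[-2T,2T]\times\{|x|\le2T^2\}$.

A curve $\gamma$ *keeps distance $a$* from a configuration $\eta$ if $|\gamma(s)-z|\ge a$ for every $(s,z)\in\eta$ with $s$ in the domain of $\gamma$. The *shadow* of $\eta$ is the union of open cylinders
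$$\mathcal D_T(\eta):=\bigcup_{(s,z)\in\eta}\big(s-\tfrac1T,s+\tfrac1T\big)\times\{x:|x-z|<R\}.$$
Let $\mathcal L_T$ be the set of affine maps $\ell:\mathbb R\to\mathbb R^d$ with $\ell(\pm2T)\in\mathbb Z^d$ and $|\ell(\pm2T)|\le10T^2$. It has at most $CT^{4d}$ elements.

Given a constant $K$, we call a finite set $\eta\subset\Lambda_T$ *regular* if it satisfies two conditions.

**(R1)** Every connected component of $\mathcal D_T(\eta)$ consists of fewer than $J$ cylinders.

**(R2)** For each $\ell\in\mathcal L_T$, there is an absolutely continuous $g:[-2T,2T]\to[0,W]$ with $\int\dot g^2\le KT$ such that $\ell+ge_1$ keeps distance $\rho$ from $\eta$.

Subsets of regular sets are regular. By (R1), each component of the shadow has spatial diameter less than $2JR$ and duration less than $2J/T$.

**Lemma 3.1.** *For a suitable $K=K(d,\nu)$, we have $\mathbb P(\omega\cap\Lambda_T\text{ is not regular})\le CT^{-2}$.*

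*Proof.* If (R1) fails, some disaster in $\Lambda_T$ has $J-1$ others within time distance $2J/T$ and spatial distance $2JR$. By the Mecke formula, this has probability at most $CT^{2d+1}T^{-(J-1)}\le CT^{-2}$.

For (R2), fix $\ell\in\mathcal L_T$. Only disasters with $|z-\ell(s)|\le W+\rho$ matter. Their times after $t_0:=-2T$ form a Poisson process $t_1<t_2<\cdots$, whose rate $\lambda$ depends only on $d$ and $\nu$. Divide the gaps $(t_{i-1},t_i)$ into consecutive groups of $J$, and select a longest gap in each group. The $k$th selected gap has length at least $\Gamma_k/J$, where $\Gamma_k:=t_{kJ}-t_{(k-1)J}$.

The complement of the selected gaps in $[t_0,\infty)$ consists of closed intervals, each containing at most $2J-1$ of the times $t_i$, $i\geq1$. Consider the $2J$ levels $h\in\{0,2\rho,\dots,2(2J-1)\rho\}$. A disaster $(s,z)$ satisfies $|\ell(s)+he_1-z|<\rho$ for at most one level. On each closed interval we can therefore let $g$ equal a level that none of its disasters excludes. Interpolate linearly across the selected gaps. Then $\ell+ge_1$ keeps distance $\rho$ from $\omega$.

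Let $n=\lceil8\lambda T\rceil$. Outside an event of probability $e^{-cT}$ we have $t_{nJ}\ge2T$, and then
$$\int_{-2T}^{2T}\dot g^2\le JW^2\sum_{k=1}^n\Gamma_k^{-1}.$$
The $\Gamma_k$ are independent Gamma variables of shape $J$, so $\Gamma_k^{-1}$ has a finite moment of order $8d+4$. The centered sum thus has $(8d+4)$th moment at most $Cn^{4d+2}$, and
$$\mathbb P\Big(\sum_{k=1}^n\Gamma_k^{-1}>n(\mathbb E\Gamma_1^{-1}+1)\Big)\le Cn^{-4d-2}.$$
A union bound over $\mathcal L_T$ finishes the proof. □

We fix this $K$ for the rest of the article.

**Lemma 3.2.** *Let $\eta$ be regular. Let $(a,x)$ and $(b,y)$ lie in $([-2T,2T]\times\{|\cdot|\le T^2\})\setminus\mathcal D_T(\eta)$, with $b-a\ge T$, and let $\ell$ be the affine map through them. Then there is an absolutely continuous $g:[a,b]\to[0,W]$ with $g(a)=g(b)=0$ and $\int\dot g^2\le CT$ such that $\ell+ge_1$ keeps distance $r+2$ from $\eta$.*

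*Proof.* We have $|\dot\ell|\le2T$ and $|\ell(\pm2T)|\le9T^2$. Hence some element of $\mathcal L_T$ is within $\sqrt d$ of $\ell$ on $[-2T,2T]$. For the function $g$ that (R2) assigns to this element, $\ell+ge_1$ keeps distance $r+2$ from $\eta$.

Redefine $g$ on $[a,a+\frac1T]$ and $[b-\frac1T,b]$ by linear interpolation, so that it vanishes at $a$ and $b$. This adds at most $2W^2T$ to $\int\dot g^2$. During $[a,a+\frac1T)$, the new curve is within $W+2$ of $x$. The disasters in that time interval are at distance at least $R$ from $x$, because $(a,x)$ is outside the shadow. So the distance $r+2$ is kept. The same argument applies at $b$. □

We also need two standard facts about the law $P^{a,x;b,y}$ of the Brownian bridge from $(a,x)$ to $(b,y)$.

**Lemma 3.3.** *If $b-a\ge1$, $\gamma:[a,b]\to\mathbb R^d$ is absolutely continuous and $v\in\mathbb R^d$, then*
$$P^{a,\gamma(a);b,\gamma(b)}\Big(\sup_{[a,b]}|B-\gamma|\le1\Big)\ge\exp\Big(-C(b-a)-\frac12\int_a^b|\dot\gamma-v|^2\Big).$$

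*Proof.* Let $h$ be $\gamma$ minus its chord, so that $\int|\dot h|^2\le\int|\dot\gamma-v|^2$. By the Cameron–Martin formula and symmetry, the left side is at least $e^{-\frac12\int|\dot h|^2}P^{a,0;b,0}(\sup|B|\le1)$. The last probability is at least $P(\sup_{[0,b-a]}|B|\le\frac12)\ge e^{-C(b-a)}$. □

**Lemma 3.4.** *Let $\sigma,\tau$ be bounded random times with $0\le\sigma\le s_0<s_1\le\tau$ for some constants $s_0,s_1$. Suppose that, for all $a$ and $b$, the event $\{\sigma\le a\}$ is determined by $B|_{[0,a]}$ and $\{\tau\ge b\}$ by $B|_{[b,\infty)}$. Let $\mathcal E_{\sigma,\tau}$ be generated by $\sigma$, $\tau$, $B(\cdot\wedge\sigma)$ and $B(\cdot\vee\tau)$. Under $P$, given $\mathcal E_{\sigma,\tau}$, the path on $[\sigma,\tau]$ has law $P^{\sigma,B(\sigma);\tau,B(\tau)}$.*

*Proof.* Round $\sigma$ up and $\tau$ down to multiples of $2^{-n}$. The event that the rounded times equal $a$ and $b$ is determined by the path outside $(a,b)$. For the rounded times, the claim thus follows from the Markov property. Let $n\to\infty$, using the continuity of the paths and the weak continuity of the bridge law in its endpoints. (This is the argument of [8, Lemma 2.5].) □

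## 4. Detours around a time window

A *guide* is a continuous map $\phi:[-2T,2T]\to\mathbb R^d$ such that:

- $\phi$ is affine on each of $[-2T,-T]$, $[-T,T]$ and $[T,2T]$;
- its values at $\pm T$ and $\pm2T$ lie in $\mathbb Z^d$;
- any two of its three slopes differ by at most $3$ in norm.

A continuous $f:[-2T,2T]\to\mathbb R^d$ *crosses* $\phi$ if $\sup|f-\phi|\le T^2$ and $(f-\phi)\cdot e_1$ takes every value in $[-T/4,T/4]$ on each of $[-2T,-T]$ and $[T,2T]$.

**Lemma 4.1.** *If $f$ stays within $T^2/4$ of its chord, then it crosses some guide.*

*Proof.* Let $\ell$ be the affine map that agrees with $f$ at $\pm T$. It is within $T^2/2$ of the chord on $[-2T,2T]$, so $\sup|f-\ell|\le3T^2/4$. Choose signs $\epsilon_\pm\in\{-1,1\}$ with $\epsilon_\pm(f-\ell)(\pm2T)\cdot e_1\ge0$. Let $h$ be the piecewise affine interpolation of
$$h(\pm T)=\epsilon_\pm T/2,\qquad h(\pm2T)=-\epsilon_\pm T/2 .$$
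Then $|\dot h|\le1$. The function $\epsilon_\pm((f-\ell)\cdot e_1-h)$ equals $-T/2$ at $\pm T$ and is at least $T/2$ at $\pm2T$. Rounding the four node values of $\ell+he_1$ to $\mathbb Z^d$ gives a guide, and $f$ crosses it by the intermediate value theorem. □

Fix $k\ge1$ and write $u=u_k$. The environment seen from a guide $\phi$ is
$$\omega^{k,\phi}:=\{(s,x)\in\Lambda_T:(u+s,\phi(s)+x)\in\omega\}.$$
It has the law of $\omega\cap\Lambda_T$. With $w:=JR+W+r+2$, consider the disjoint slabs
$$\Sigma_i:=\{(s,x):|x_1-2wi|<w\},\qquad i=0,1,\dots,\lfloor T/(16w)\rfloor.$$
We call $\phi$ *open* at $k$ if $\omega^{k,\phi}\cap\Sigma_i$ is regular for some $i$, and *blocked* otherwise. Being blocked is an increasing event. The slabs are independent, and by Lemma 3.1 each fails to be regular with probability at most $1/T$. Hence
$$\mathbb P(\phi\text{ is blocked at }k)\le T^{-T/(16w)}.\tag{4.1}$$

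For an open guide $\phi$, let $i$ be the least index for which $\eta:=\omega^{k,\phi}\cap\Sigma_i$ is regular. Define the compact set
$$F:=\{(s,x):|s|\le2T,\ |x|\le T^2,\ |x_1-2wi|\le JR\}\setminus\mathcal D_T(\eta).$$
Call $u+s$ a *junction time* if $(s,B(u+s)-\phi(s))\in F$. Let $\sigma$ be the first junction time in $[u-2T,u-T]$, or $u-T$ if there is none. Let $\tau$ be the last junction time in $[u+T,u+2T]$, or $u+T$ if there is none. For fixed $\omega$, these times satisfy the assumptions of Lemma 3.4. Define
$$G_{k,\phi}:=\{\sigma\text{ and }\tau\text{ are junction times},\ |B(u\pm2T)-\phi(\pm2T)|\le T^2\},$$
$$G_k:=\bigcup_{\phi\text{ open at }k}G_{k,\phi}.$$

**Lemma 4.2.** (i) *If $B(u_k+\cdot)$ crosses a guide that is open at $k$, then $G_k$ occurs.*

(ii) *There is $C_1=C_1(d,\nu)$ such that, for all $\beta\ge2$ and $0\le S\le t$,*
$$\mu[N_k^2\mathbf 1_{G_k}\mid\mathcal E_k]\le e^{C_1T-\beta}.$$

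*Proof.* *Part (i)*: Let $\phi$ be the guide. The interval $[2wi-JR,2wi+JR]$ is contained in $[-T/4,T/4]$. So on some subinterval of $[-2T,-T]$, the first coordinate of $B(u+\cdot)-\phi$ travels from one end of this interval to the other without leaving it. The graph of $B(u+\cdot)-\phi$ over that subinterval is connected and has spatial diameter at least $2JR$. By (R1), it is not contained in the shadow, so it meets $F$. The same holds on $[T,2T]$.

*Part (ii)*: Fix an open $\phi$. On $G_{k,\phi}$, apply Lemma 3.2 to the two points of $F$ that correspond to $\sigma$ and $\tau$. The resulting curve $\ell+ge_1$ stays in
$$\{x:|x_1-2wi|\le JR+W,\ |x|\le T^2+W\}.$$
It is therefore at spatial distance at least $r+2$ from the complement of $\Sigma_i\cap\Lambda_T$. Consequently, the curve
$$\gamma(u+s):=\phi(s)+\ell(s)+g(s)e_1$$
joins $(\sigma,B(\sigma))$ to $(\tau,B(\tau))$ and keeps distance $r+2$ from all of $\omega$. With $v=\dot\phi(0)+\dot\ell$, we have $\int|\dot\gamma-v|^2\le CT$. Lemma 3.3 gives
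$$P^{\sigma,B(\sigma);\tau,B(\tau)}(H_{[\sigma,\tau]}=0)\ge e^{-CT}\qquad\text{on }G_{k,\phi}.\tag{4.2}$$

Let $Y:=H_{[\sigma,\tau]\cap(S,t]}$, so that $Y\ge N_k$. Both $N-Y$ and $G_{k,\phi}$ are $\mathcal E_{\sigma,\tau}$-measurable. By Lemma 3.4 and (4.2), on $G_{k,\phi}$,
$$\mu[N_k^2\mid\mathcal E_{\sigma,\tau}]\le\frac{E[Y^2e^{-\beta Y}\mid\mathcal E_{\sigma,\tau}]}{E[e^{-\beta Y}\mid\mathcal E_{\sigma,\tau}]}\le e^{CT}\sup_{j\ge1}j^2e^{-\beta j}=e^{CT-\beta}.$$
Since $\mathcal E_k\subset\mathcal E_{\sigma,\tau}$, summing over $\phi$ gives
$$\mu[N_k^2\mathbf 1_{G_k}\mid\mathcal E_k]\le e^{CT-\beta}\,\mu\Big[\sum_{\phi\text{ open}}\mathbf 1_{G_{k,\phi}}\,\Big|\,\mathcal E_k\Big].$$
The sum is at most $CT^{6d}$. Indeed, given the path, there are at most $CT^{4d}$ choices for the pair $\phi(\pm2T)$, and the values $\phi(\pm T)$ lie within $3T$ of the chord of $\phi$. □

## 5. Frequency of windows without a detour

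The bound (4.1) concerns a fixed guide, whereas the guide crossed by the polymer depends on $\omega$. The Harris inequality handles this dependence, because adding disasters to a region can only repel the polymer from it.

Let $\mathcal K:=\{k:I_k\cap(S,t]\ne\emptyset\}$. If $4T\le S\le t$, then $\mathcal K\subset[1,t]$, and $[u_k-2T,u_k+2T]\subset[0,2t]$ for $k\in\mathcal K$.

**Lemma 5.1.** *For every $\varepsilon\in(0,\frac14]$, there is $\beta_0$ such that, if $\beta_0\le\beta\le S\le t$ and $T=\lfloor\varepsilon\beta\rfloor$, then*
$$\sum_{k\in\mathcal K}\mathbb E\mu(G_k^c)\le te^{-9\beta}.$$

*Proof.* We consider three ways in which $G_k$ can fail.

*The path travels too far.* Let $\xi_j$ be the least number of closed balls of radius $1$ that cover $B([j,j+1])$. Under $P$, the $\xi_j$ are i.i.d. If $\xi_0>n$, the path makes $n$ successive unit displacements by time $1$. With $\zeta$ the exit time from the ball of radius $1$, this gives $P(\xi_0>n)\le e^\lambda E[e^{-\lambda\zeta}]^n$ for every $\lambda>0$. In particular, $E[e^{\xi_0}]<\infty$.

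Jensen's inequality gives $-\mathbb E\log Z^\beta_{S,t}\le\beta\nu t$ and
$$\mu\Big[\sum_{0\le j<2t}\xi_j\Big]\le\log\mu\Big[\exp\sum_{0\le j<2t}\xi_j\Big]\le Ct-\log Z^\beta_{S,t}.$$
Put $\Xi_k:=\sum_{j=u_k-2T}^{u_k+2T-1}\xi_j$. Each $\xi_j$ occurs in at most two of these sums, so
$$\sum_{k\in\mathcal K}\mathbb E\mu[\Xi_k]\le C\beta t.\tag{5.1}$$
With $M:=e^{10\beta}$, Markov's inequality yields
$$\sum_{k\in\mathcal K}\mathbb E\mu(\Xi_k>M)\le C\beta te^{-10\beta}.\tag{5.2}$$

*The path strays from its chord.* Let $A_k$ be the event that $B|_{[u_k-2T,u_k+2T]}$ does not stay within $T^2/4$ of its chord. Let $Y$ be the number of hits during $(u_k-2T,u_k+2T)\cap(S,t]$, and let $\mu'$ be the polymer measure with weight $e^{-\beta(N-Y)}$. Under $\mu'$, given $\mathcal E_k$, the remaining piece of the path is a Brownian bridge of duration $4T$. Hence $\mu'(A_k)\le Ce^{-cT^3}$, and Jensen's inequality gives
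$$\mu(A_k)\le\frac{\mu'(A_k)}{\mu'[e^{-\beta Y}]}\le C\exp\big(-cT^3+\beta\mu'[Y]\big).$$
The measure $\mu'$ is independent of the disasters in this time interval, so $\mathbb E e^{\mu'[Y]}\le\mathbb E\mu'[e^Y]\le e^{CT}$. Splitting according to whether $\mu'[Y]>T^{3/2}$, we obtain, for large $\beta$,
$$\mathbb E\mu(A_k)\le e^{CT-T^{3/2}}+Ce^{-cT^3+\beta T^{3/2}}\le e^{-10\beta}.\tag{5.3}$$

*The path crosses a blocked guide.* Let $\Phi$ be the set of guides whose range has diameter at most $3M$. Put
$$V_{k,\phi}:=\{|B(u_k+s)-\phi(s)|\le2T^2+r\text{ for some }s\in[-2T,2T]\}.$$
If $\Xi_k\le M$, the connected set $B([u_k-2T,u_k+2T])$ has diameter at most $2M$. Lemmas 4.1 and 4.2(i) therefore imply
$$G_k^c\cap A_k^c\cap\{\Xi_k\le M\}\subset\bigcup_{\phi\in\Phi\text{ blocked at }k}V_{k,\phi}.$$

Condition on all disasters other than those recorded in $\omega^{k,\phi}$. Paths outside $V_{k,\phi}$ cannot hit the recorded ones. Thus in
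$$\mu(V_{k,\phi})=\frac{E[e^{-\beta N};V_{k,\phi}]}{E[e^{-\beta N};V_{k,\phi}]+E[e^{-\beta N};V_{k,\phi}^c]},$$
the last expectation does not depend on $\omega^{k,\phi}$, and the ratio is a decreasing function of $\omega^{k,\phi}$. The Harris inequality and (4.1) give
$$\mathbb E\big[\mathbf 1\{\phi\text{ blocked at }k\}\,\mu(V_{k,\phi})\big]\le T^{-cT}\,\mathbb E\mu(V_{k,\phi}).$$

If $\phi\in\Phi$ and $V_{k,\phi}$ occurs, then all four node values of $\phi$ lie within $4M$ of the center of one of the $\Xi_k$ covering balls. Hence $\sum_{\phi\in\Phi}\mathbf 1_{V_{k,\phi}}\le CM^{4d}\,\Xi_k$. By (5.1),
$$\sum_{k\in\mathcal K}\mathbb E\mu\big(G_k^c\cap A_k^c\cap\{\Xi_k\le M\}\big)\le CT^{-cT}e^{40d\beta}\beta t\le te^{-10\beta}\tag{5.4}$$
for large $\beta$, because $T\log T/\beta\to\infty$. Combining (5.2), (5.3) and (5.4) proves the lemma. □

## 6. Proof of the key propositions

**Proof of Proposition 2.4.** Take $\varepsilon=\min\{\frac14,\delta/C_1\}$. Then (2.1) follows from Lemma 4.2(ii).

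For (2.2), we first bound the factorial moments of $N_k$. Adding $j$ disasters with times in $(S,t]$ multiplies the weight of a path that hits all of them by $e^{-j\beta}$. It multiplies the partition function by at least $e^{-j\beta}$. So it does not increase the $\mu$-probability of passing within distance $r$ of all $j$ points. The Mecke formula now gives
$$\mathbb E\mu[N_k(N_k-1)\cdots(N_k-j+1)]\le(2\nu T)^j,\qquad\text{and likewise}\quad\mathbb E\mu[N]\le\nu t.\tag{6.1}$$
In particular, $\mathbb E\mu[N_k^4]\le CT^4$. By the Cauchy–Schwarz inequality and Lemma 5.1, the left side of (2.2) is at most $(CT^4t)^{1/2}(te^{-9\beta})^{1/2}$. This is at most $te^{-4\beta}$ for large $\beta$. □

**Proof of Proposition 2.1.** Apply Proposition 2.4 with $\delta/3$ in place of $\delta$, and put $\theta:=e^{-(1-\delta/3)\beta}$. Fix $\omega$, write $\|\cdot\|$ for the norm of $L^2(\mu)$, and set
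$$b_k:=\|N_k\mathbf 1_{G_k^c}\|,\qquad\mathcal R:=\sum_{k\ge1}b_k^2 .$$
By (2.2), $\mathbb E\mathcal R\le t\theta^4$. Recall that $N_k=0$ unless $1\le k\le t$. Define $n$ by $2^n\le\theta^{-1}<2^{n+1}$.

*A dyadic decomposition.* A *block of level $i$* is a set of indices $Q=\{j2^i,\dots,(j+1)2^i-1\}$ with $j\ge0$. Its first and last elements are its *ends*, and the others are *interior*. Write
$$N_Q:=\sum_{k\in Q}N_k=N_Q^\partial+N_Q^\circ,$$
where $N_Q^\partial$ is the contribution of the two ends.

Let $\mathcal G_i$ be generated by $B(2^{i+1}Tj)$, $j\ge0$, and put $\Pi_i:=\mu[\,\cdot\mid\mathcal G_i]$. These $\sigma$-fields decrease in $i$. The weight $e^{-\beta N}$ factorizes over blocks. Hence, given $\mathcal G_i$, the pieces of the path in different blocks of level $i$ are independent under $\mu$, and the law of each depends only on its two endpoints. It follows that
$$\operatorname{Var}_\mu(N)\ge\sum_{Q\text{ of level }1}\|N_Q-\Pi_1N_Q\|^2+\sum_{i=2}^n\ \sum_{Q\text{ of level }i}\|\Delta_iN_Q\|^2,\tag{6.2}$$
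where $\Delta_i:=\Pi_{i-1}-\Pi_i$.

Put $a_i:=\sum_{Q\text{ of level }i}\|\Pi_iN_Q^\partial\|^2$. At level $1$ we have $N_Q=N_Q^\partial$, and $N_Q^2\ge N_Q$ because $N_Q$ is an integer. So the first sum in (6.2) is at least $\mu[N]-a_1$.

*Telescoping.* Let $Q$ have level $i\ge2$ and halves $Q_1,Q_2$. Set $X_Q:=N_{Q_1}^\partial+N_{Q_2}^\partial$, so that $0\le X_Q\le N_Q$. Then
$$\begin{aligned}\|\Delta_iN_Q\|^2&\ge\|\Delta_iN_Q\|^2-\|\Delta_i(N_Q-X_Q)\|^2\\&=\mu\big[\Pi_{i-1}X_Q\cdot\Pi_{i-1}(2N_Q-X_Q)\big]-\mu\big[\Pi_iX_Q\cdot\Pi_i(2N_Q-X_Q)\big].\end{aligned}$$
By positivity, the first expectation is at least $\|\Pi_{i-1}N^\partial_{Q_1}\|^2+\|\Pi_{i-1}N^\partial_{Q_2}\|^2$. For the second, use the inequality $x(2y+2z-x)\le y^2+2xz$ with $x=\Pi_iX_Q$, $y=\Pi_iN_Q^\partial$ and $z=\Pi_iN_Q^\circ$. It shows that the second expectation is at most $\|\Pi_iN_Q^\partial\|^2+2\mu[X_Q\,\Pi_iN_Q^\circ]$. After substitution in (6.2), the terms $a_i$ telescope:
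$$\operatorname{Var}_\mu(N)\ge\mu[N]-a_n-2\sum_{i=2}^n\ \sum_{Q\text{ of level }i}\mu[X_Q\,\Pi_iN_Q^\circ].\tag{6.3}$$

*The error terms.* At most $2^{2-i}t$ indices in $[1,t]$ are ends of blocks of level $i$. Also, $\mu[N_k]\le\mu[N_k^2]\le\theta+b_k^2$ by (2.1). Therefore
$$a_n\le2\big(2^{2-n}t\theta+\mathcal R\big)\le16t\theta^2+2\mathcal R .$$

If $l$ is interior to a block of level $i$, then $\mathcal G_i\subset\mathcal E_l$. So (2.1) gives $\Pi_iN_l\le\theta+\Pi_i(N_l\mathbf 1_{G_l^c})$. For any $k\ge1$, we deduce
$$\mu[N_k\,\Pi_iN_l]\le\theta(\theta+b_k^2)+(\sqrt\theta+b_k)b_l\le2\theta^2+2\theta^{-1}(b_k^2+b_l^2).$$
The inner sum in (6.3) runs over pairs $(k,l)$ in which $k\in[1,t]$ is an end at level $i-1$ and $l$ is interior to the block of level $i$ containing $k$. There are at most $8t$ such pairs. Each $k$ occurs in at most $2^i\le\theta^{-1}$ of them, and each $l$ in at most four. The inner sum is thus at most $C(t\theta^2+\theta^{-2}\mathcal R)$.

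Taking expectations in (6.3) and using $n\le2\beta$, we find
$$\mathbb E\operatorname{Var}_\mu(N)\ge\mathbb E\mu[N]-C\beta t\theta^2 .$$
For large $\beta$, we have $C\beta\theta^2\le e^{-(2-\delta)\beta}$. □

**Proof of Proposition 2.2.** Let $0<\beta<\beta'<\infty$ and $\alpha:=(1-e^{-\beta})/(1-e^{-\beta'})$. Form $\tilde\omega$ by keeping each disaster independently with probability $\alpha$. Then $\mathbb E[Z_t^{\beta'}(\tilde\omega)\mid\omega]=Z_t^\beta(\omega)$, so
$$\mathbb E\log Z_t^\beta\ge\mathbb E\log Z_t^{\beta'}(\tilde\omega).$$

The time change $s\mapsto\alpha s$ turns $\tilde\omega$ into a process of intensity $\nu$. It turns the path into $B(\cdot/\alpha)$, which has the law of $B+\sqrt{\alpha^{-1}-1}\,B'$ for an independent Brownian motion $B'$. As in [11], we use Jensen's inequality to move the average over $B'$ outside the logarithm, and then absorb $B'$ into the environment. This gives $\mathbb E\log Z_t^{\beta'}(\tilde\omega)\ge\mathbb E\log Z_{\alpha t}^{\beta'}(\omega)$. Hence $p(\beta)\ge\alpha p(\beta')$. □

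**Proof of Proposition 2.3.** We use Section 3 with $T=n$. By Lemma 3.1 and the Borel–Cantelli lemma, almost surely $\eta:=\omega\cap\Lambda_n$ is regular for all large $n$. Also, $(0,0)\notin\mathcal D_n(\eta)$ for large $n$, since $\omega$ is locally finite and has no point at time $0$.

Let $G$ be the event that the graph of $B$ meets the compact set $([n,2n]\times\{|x|\le n^2\})\setminus\mathcal D_n(\eta)$. Let $\tau$ be the last time it does so, with $\tau=n$ on $G^c$. The components of the shadow have duration less than $n$, so $G$ occurs whenever $\sup_{[0,2n]}|B|\le n^2$. Thus $P(G^c)\le e^{-cn^3}$.

On $G$, Lemma 3.2 provides a curve from $(0,0)$ to $(\tau,B(\tau))$. This curve stays in $\{|x|\le n^2+W\}$, so it keeps distance $r+2$ from all of $\omega$. By Lemmas 3.3 and 3.4, $P(H_{(0,\tau]}=0\mid\mathcal E_{0,\tau})\ge e^{-Cn}$ on $G$. Therefore
$$Z^\infty_{n^2}\ge e^{-Cn}P\big(G,\ H_{(\tau,n^2]}=0\big)\ge e^{-Cn}\big(Z^\infty_{n,n^2}-e^{-cn^3}\big).\qquad\square$$

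## 7. Proof of main result

**Proof of Theorem 1.2.** Take $S=n$ and $t=n^2$ with $n\in\mathbb N$. Set
$$f_n(\beta):=n^{-2}\,\mathbb E\log Z^\beta_{n,n^2},\qquad m_n(\beta):=n^{-2}\,\mathbb E\mu[N].$$
We have $Z_t^\beta/Z_{S,t}^\beta=\mu[e^{-\beta H_{(0,S]}}]$, and $\mu$ is independent of the disasters up to time $S$. Jensen's inequality thus gives
$$0\le f_n(\beta)-n^{-2}\,\mathbb E\log Z^\beta_{n^2}\le\beta\nu/n,$$
so $f_n\to p$ pointwise.

By Fubini's theorem and (6.1), the function $m_n$ is locally absolutely continuous on $(0,\infty)$, with
$$f_n'=-m_n,\qquad 0\le m_n\le\nu,\qquad m_n'=-n^{-2}\,\mathbb E\operatorname{Var}_\mu(N)\quad\text{a.e.}$$
Fix $\delta\in(0,1)$. Proposition 2.1 says that $(e^\beta m_n)'\le e^{-(1-\delta)\beta}$ almost everywhere on $[\beta_0,n]$. Hence
$$e^{\beta'}m_n(\beta')\le e^\beta m_n(\beta)+\frac{e^{-(1-\delta)\beta}}{1-\delta}\qquad\text{for }\beta_0\le\beta\le\beta'\le n.\tag{7.1}$$
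Taking $\delta=\frac12$ and $\beta=\beta_0$, and using $m_n\le\nu$, we get
$$m_n(\beta)\le Ce^{-\beta}\qquad\text{for }0<\beta\le n.\tag{7.2}$$
By convexity, $m_n(\beta)\to-p'(\beta)$ wherever $p$ is differentiable.

*Part (ii)*: By (7.2), $0\le-p'(\beta)\le Ce^{-\beta}$ almost everywhere. Thus $p(\infty):=\lim_{\beta\to\infty}p(\beta)$ is finite, and integration gives the upper bound. Theorem A gives $p(\infty)\le-\nu$. By Proposition 2.2, for $0<\beta<\beta'<\infty$,
$$p(\beta)-p(\beta')\ge\frac{|p(\beta')|}{1-e^{-\beta'}}\,(e^{-\beta}-e^{-\beta'})\ge\nu\,(e^{-\beta}-e^{-\beta'}).\tag{7.3}$$
This extends to $\beta=0$ and $\beta'=\infty$ by continuity.

*Part (iii)*: On the set where $p$ is differentiable, put $h(\beta):=-e^\beta p'(\beta)$. Letting $n\to\infty$ in (7.1) gives
$$h(\beta')\le h(\beta)+(1-\delta)^{-1}e^{-(1-\delta)\beta}\qquad\text{for }\beta_0\le\beta\le\beta'.$$
Letting $\beta'\to\infty$ and then $\beta\to\infty$, we see that $\limsup h\le\liminf h$. So the bounded function $h$ has a limit $\kappa$, and
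$$h(\beta)\ge\kappa-(1-\delta)^{-1}e^{-(1-\delta)\beta}\qquad\text{for }\beta\ge\beta_0 .$$
Both claims follow from $p(\beta)-p(\infty)=\int_\beta^\infty e^{-s}h(s)\,ds$, since $\delta$ is arbitrary. The first inequality in (7.3), with $\beta'=\infty$, shows that $\kappa\ge|p(\infty)|$.

*Part (iv)*: If $p(\infty)<-\nu$, then $\kappa\ge|p(\infty)|>\nu$. If $p(\infty)=-\nu$, then part (ii) and Theorem A force $p(\beta)=-\nu(1-e^{-\beta})$, so $\kappa=\nu$.

*Part (i)*: Since $Z_t^\infty\le Z_t^\beta$ for every $\beta$, Theorem A gives $\limsup_t t^{-1}\log Z_t^\infty\le p(\infty)$ almost surely.

For the lower bound, put $\beta_n:=4\log n$. For fixed $\beta$ and large $n$, (7.2) gives $f_n(\beta)-Ce^{-\beta}\le f_n(\beta_n)\le f_n(\beta)$. Hence $f_n(\beta_n)\to p(\infty)$.

By Jensen's inequality, adding a disaster at $(s,z)$ changes $\log Z^\beta_{S,t}$ by at most $\beta\mu(|B(s)-z|\le r)\mathbf 1\{S<s\le t\}$. The Poincaré inequality therefore gives $\operatorname{Var}(\log Z^{\beta_n}_{n,n^2})\le\nu\beta_n^2n^2$. Chebyshev's inequality and the Borel–Cantelli lemma now yield
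$$n^{-2}\log Z^{\beta_n}_{n,n^2}\to p(\infty)\qquad\text{almost surely.}$$

Next, with $\mu$ taken at $\beta=\beta_n$, (7.2) gives
$$\mathbb E\big[1-Z^\infty_{n,n^2}/Z^{\beta_n}_{n,n^2}\big]=\mathbb E\mu(N\ge1)\le n^2m_n(\beta_n)\le Cn^{-2}.$$
So this ratio of partition functions tends to $1$ almost surely, and $n^{-2}\log Z^\infty_{n,n^2}\to p(\infty)$. Because $p(\infty)$ is finite, the term $e^{-cn^3}$ in Proposition 2.3 is negligible. We conclude that
$$\liminf_{n\to\infty}n^{-2}\log Z^\infty_{n^2}\ge p(\infty)\qquad\text{almost surely.}$$
Finally, $Z_t^\infty$ is nonincreasing in $t$ and $(n+1)^2/n^2\to1$, so the convergence holds along all real $t$. □

## References

[1] V. H. Can, S. Nakajima and V. Q. Nguyen. Lipschitz-continuity of time constant in generalized first-passage percolation. arXiv:2312.03550.

[2] R. Cerf and B. Dembin. The time constant for Bernoulli percolation is Lipschitz continuous strictly above $p_c$. arXiv:2101.11858.

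[3] K. Dubin and C. Gorski. Lipschitz continuity of the time constant for continuum percolation. arXiv:2605.31568.

[4] F. Comets and C. Cosco. Brownian polymers in Poissonian environment: a survey. arXiv:1805.10899.

[5] F. Comets, R. Fukushima, S. Nakajima and N. Yoshida (2015). Limiting results for the free energy of directed polymers in random environment with unbounded jumps. *J. Stat. Phys.* **161** 577–597.

[6] F. Comets and N. Yoshida (2005). Brownian directed polymers in random environment. *Comm. Math. Phys.* **254** 257–287.

[7] F. Comets and N. Yoshida (2013). Localization transition for polymers in Poissonian medium. *Comm. Math. Phys.* **323** 417–447.

[8] I. Corwin and A. Hammond (2014). Brownian Gibbs property for Airy line ensembles. *Invent. Math.* **195** 441–508.

[9] R. Fukushima and S. Junk (2019). Zero temperature limit for the Brownian directed polymer among Poissonian disasters. *Ann. Appl. Probab.* **29** 3821–3860.

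[10] R. Fukushima and S. Junk. Number of paths in oriented percolation as zero temperature limit of directed polymer. arXiv:2103.13687.

[11] S. Junk. Comparison of partition functions in a space-time random environment. arXiv:1811.03684.

[12] G. Last and M. Penrose (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.
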